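\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\def\B{\mathcal B}
\def\M{\mathcal M}
\def\H{\mathcal H}
\def\N{\mathbb N}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\F{\mathscr F}
\def\cc{\mathfrak c}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Universal fibers]{Universal fibers for algebras of holomorphic functions on the infinite polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46J15, 46E50, 32A38, 46B07}
\keywords{spectrum, fibers, Gleason parts, algebras of holomorphic functions}

\begin{abstract}
We prove that every fiber of the spectrum of $\H^\infty(B_{c_0})$ contains $2^\cc$ homeomorphic and Gleason isometric copies of the whole spectrum of $\H^\infty(\Omega)$, for any separable complex manifold $\Omega$, and that no Gleason part meets two of them. Every fiber also contains $2^\cc$ analytic Gleason isometric copies of the ball of $\ell_\infty(\Gamma)$ with $|\Gamma|=\cc$; both cardinals are optimal. We give a vector-valued version, and we show how far the result extends to arbitrary uniform algebras. The scalar results remain true for every Banach space without finite cotype. For every infinite dimensional Banach space, each fiber contains $2^\cc$ Gleason isometric analytic disks and $2^\cc$ bi-Lipschitz analytic copies of a nonseparable Hilbert ball.
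\end{abstract}

\maketitle

\section*{Introduction}

In 1961, I.~J.~Schark \cite{Schark} found analytic disks inside the boundary fibers of the spectrum of $\H^\infty(\D)$. Later, Hoffman \cite{Hoffman} showed that every Gleason part of this spectrum is a point or a disk. Nothing so rigid happens for the open unit ball of $c_0$. Since the work of Cole, Gamelin and Johnson \cite{CGJ}, a series of articles \cite{AFGM,ADLM,CFGJM,DS} has placed copies of the ball of $\ell_\infty$, or of the disk, in its fibers.

The aim of this article is to find out how much a fiber can contain. The answer turns out to be limited by little more than cardinality. We first fix the terminology.

All spaces are complex, $B_X$ is the open unit ball of the Banach space $X$, and $\cc$ is the cardinality of the continuum. The spectrum $\M(\B)$ of a uniform algebra $\B$ carries the weak-star topology and the \emph{Gleason metric} $\|\varphi-\psi\|$. The latter is a strictly increasing function of the \emph{pseudo-hyperbolic distance}
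\[
\rho(\varphi,\psi)=\sup\{|\varphi(f)|:\ \|f\|\le1,\ \psi(f)=0\},
\]
and it equals $2$ exactly when $\rho=1$. The classes of the equivalence relation $\|\varphi-\psi\|<2$ are the \emph{Gleason parts} \cite{Bear}. A map $\Phi$ from a complex manifold into $\M(\B)$ is \emph{analytic} if $\omega\mapsto\Phi(\omega)(f)$ is holomorphic for all $f\in\B$.

Write $\M_\infty(B_X)$ for the spectrum of the algebra $\H^\infty(B_X)$ of bounded holomorphic functions. Restriction to $X^*$ defines $\pi:\M_\infty(B_X)\to\overline B_{X^{**}}$, and $\pi^{-1}(z)$ is the \emph{fiber} over $z$. The canonical extension $f\mapsto\widetilde f$ of \cite{AB,DG} is a unital homomorphism into $\H^\infty(B_{X^{**}})$. It acts in the natural way on $X^*$ and satisfies $\sup_{rB_{X^{**}}}|\widetilde f|=\sup_{rB_X}|f|$ for $0<r\le1$. For $y\in B_{X^{**}}$ we put $\delta_y(f)=\widetilde f(y)$, and through $y\mapsto \delta_y$ this ball inherits a Gleason metric.

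Dimant and Singer \cite[Th.~1.1]{DS} proved that each fiber of $\M_\infty(B_{c_0})$ contains $2^\cc$ analytic Gleason isometric copies of $B_{\ell_\infty}$ in different Gleason parts. In Section~\ref{scalar} we replace this ball by the entire spectrum of $\H^\infty(\Omega)$, for any separable complex manifold $\Omega$, and our embeddings are also homeomorphisms. We also replace $\ell_\infty$ by $\ell_\infty(\Gamma)$ with $|\Gamma|=\cc$, the largest possible size. Section~\ref{vector} contains the corresponding improvement of their vector-valued theorem.

Two hypotheses could then be questioned, and the rest of the article examines them. In Section~\ref{parts} we allow an arbitrary uniform algebra of cardinality at most $\cc$. Its spectrum embeds in every fiber isometrically, and also homeomorphically with arbitrarily small distortion, but in general no embedding is both continuous and isometric. In Section~\ref{general} we leave $c_0$. The scalar results hold for all spaces without finite cotype, and a weaker statement holds for all infinite dimensional spaces.

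Our references for holomorphic functions and uniform algebras are \cite{Dineen,Gamelin}. Two consequences of the Cauchy estimates will be used freely. The pointwise limit of a uniformly bounded net of holomorphic functions is holomorphic, and a bounded map into $\ell_\infty(\Omega)$ is holomorphic when its coordinates are.

\section{Universal fibers for the scalar-valued spectrum $\M_\infty(B_{c_0})$}\label{scalar}

Analytic copies of $B_{\ell_\infty}$ were obtained in \cite[Th.~6.7]{CGJ} over the points of the open ball, and in \cite[Th.~2.2]{AFGM} over the points of the infinite torus. In \cite{ADLM} it was shown that each fiber over the open ball contains $2^\cc$ disks in different Gleason parts. All the fibers were reached independently in \cite{CFGJM}, with one isometric ball, and in \cite{DS}, with $2^\cc$ of them. To our knowledge, this last result is the strongest one available.

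Call a uniform algebra \emph{pointwise closed} if it is a unital subalgebra of some $\ell_\infty(\Omega)$ whose closed unit ball is closed under pointwise limits of nets. For a complex manifold $\Omega$, of finite or infinite dimension, $\H^\infty(\Omega)$ is pointwise closed. It has cardinality $\cc$ if $\Omega$ is separable.

\begin{theorem}\label{main}
Let $\B$ be a pointwise closed uniform algebra with $|\B|\le\cc$, and let $z\in\overline B_{\ell_\infty}$. There are $2^\cc$ homomorphisms
\[
T_z^\eta:\H^\infty(B_{c_0})\to\B,
\]
each taking the closed unit ball onto the closed unit ball, whose transposes $\Phi_z^\eta(\varphi)=\varphi\circ T_z^\eta$ have the following properties.
\begin{enumerate}
\item $\Phi_z^\eta$ is a homeomorphism and a Gleason isometry from $\M(\B)$ onto a compact subset of $\pi^{-1}(z)$.
\item If $\eta_1\ne\eta_2$, no Gleason part meets the images of both $\Phi_z^{\eta_1}$ and $\Phi_z^{\eta_2}$.
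\end{enumerate}
\end{theorem}

Being a transpose, $\Phi_z^\eta$ takes analytic maps to analytic maps. For $\B=\H^\infty(B_{c_0})$ the theorem says that each fiber contains $2^\cc$ copies of the whole of $\M_\infty(B_{c_0})$. Restricting to $\{\delta_w:w\in B_{\ell_\infty}\}$ gives back \cite[Th.~1.1]{DS}.

As in \cite{CGJ,DS}, we take limits of finite dimensional polydisks that approach the boundary quickly. We index their coordinates by the nodes of the binary tree and attach a function to each branch. This is the idea of the Hewitt--Marczewski--Pondiczery theorem, and it has a linear antecedent in \cite{HS}. The functions are produced by the next lemma, a variant of classical interpolation arguments (compare \cite{ACG,GGL}) in which nothing is lost in the norm. By an \emph{affine function} we mean the sum of a constant and an element of $X^*$, regarded as a function on $X^{**}$.

\begin{lemma}\label{glue}
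Let $0\le R_1\le R_2\le\dots<1$ with $R_k\to1$, and let $K_k\subset R_{k+1}\overline B_{X^{**}}$. Suppose that there are affine functions $u_k$ with
\[
\Re u_k\ge0\text{ on }B_{X^{**}},\qquad |u_k|\le2^{-k}\text{ on }K_k,\qquad |u_k|\ge2^k\text{ on }R_k\overline B_{X^{**}}.
\]
Then for every sequence $(h_k)$ in $\overline B_{\H^\infty(B_X)}$ there is $h\in\overline B_{\H^\infty(B_X)}$ such that $|\widetilde h-\widetilde h_k|\le2^{3-k}$ on $K_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $p_k=(1+u_k)^{-2}$ and $q_k=u_k^2(1+u_k)^{-2}$. Since $\Re u_k\ge0$, on $B_{X^{**}}$ we have
\[
|p_k|+|q_k|\le1,\qquad |1-p_k|\le2|u_k|,\qquad |1-q_k|\le2/|u_k|.
\]
The first inequality gives $|q_k|\le|1-p_k|$ and $|p_k|\le|1-q_k|$. Put $f_0=0$ and $f_k=p_kh_k+q_kf_{k-1}$. Then $\|f_k\|\le1$ and
\begin{align*}
|\widetilde f_k-\widetilde h_k|&\le|1-p_k|+|q_k|\le2^{2-k}&&\text{on }K_k,\\
|\widetilde f_k-\widetilde f_{k-1}|&\le|p_k|+|1-q_k|\le2^{2-k}&&\text{on }R_k\overline B_{X^{**}}.
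\end{align*}
Hence $(f_k)$ converges uniformly on each $rB_X$, $r<1$, to some $h$ with $\|h\|\le1$, and $\widetilde f_k\to\widetilde h$ on $B_{X^{**}}$. As $K_k\subset R_j\overline B_{X^{**}}$ for $j>k$, on $K_k$ we get $|\widetilde h-\widetilde h_k|\le\sum_{j\ge k}2^{2-j}=2^{3-k}$.
\end{proof}

We say that $h$ is obtained by \emph{gluing} the functions $h_k$.

Let $\Delta=\{0,1\}^\N$ and $D_k=\{0,1\}^k$, and let $t|k\in D_k$ be the initial segment of $t\in\Delta$. We say that $k$ \emph{separates} a finite set $S\subset\Delta$ if $t\mapsto t|k$ is injective on $S$. In that case, for $w\in\C^\Delta$ we define $L_{S,k}w\in\C^{D_k}$ by
\[
(L_{S,k}w)_{t|k}=w_t\quad(t\in S),
\]
the other coordinates being $0$. For a set $I$, consider the polynomials in finitely many of the variables $(w_i)_{i\in I}$ that are bounded by $1$ on $\overline\D^I$. We denote by $\mathscr P(I)$ their closure for pointwise convergence on $\overline\D^I$.

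\begin{proposition}\label{cube}
There are functions $(F_t)_{t\in\Delta}$ in $\overline B_{\H^\infty(B_{c_0})}$ and a map $\Lambda:\overline B_{\ell_\infty}\times\overline\D^\Delta\to\M_\infty(B_{c_0})$ such that:
\begin{enumerate}
\item[(a)] $\pi(\Lambda(z,w))=z$ and $\Lambda(z,w)(F_t)=w_t$ for all $z,w,t$;
\item[(b)] if $\|f\|\le1$, the function $(z,w)\mapsto\Lambda(z,w)(f)$ belongs to $\mathscr P(\N\sqcup\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1: the functions. Let $R_k=1-2^{-k(k-1)}$. Fix an ordering of $D_k$ and define $\sigma_k:\overline B_{\ell_\infty}\times\overline\D^{D_k}\to B_{c_0}$ by
\[
\sigma_k(z,\zeta)=R_{k+1}\,\big(z_1,\dots,z_k,\,1,\,(\zeta_s)_{s\in D_k},\,0,0,\dots\big).
\]
Lemma~\ref{glue} applies to the images $K_k$ of these maps, with $u_k(y)=2^{k^2}(1-y_{k+1})$. Let $G_{k,s}$ be the coordinate functional corresponding to the place of $\zeta_s$, and let $F_t$ be obtained by gluing $(G_{k,t|k})_k$. Then
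\begin{equation}\label{approx}
|F_t(\sigma_k(z,\zeta))-R_{k+1}\zeta_{t|k}|\le2^{3-k}.
\end{equation}

Step 2: the map. For each nonempty finite $S\subset\Delta$ choose $k(S)\ge|S|$ separating $S$. Take an ultrafilter on these sets which contains $\{S:S\supset S_0\}$ for every finite $S_0$. Define, as a weak-star limit along it,
\[
\Lambda(z,w)=\lim_S\ \delta_{\sigma_{k(S)}(z,\,L_{S,k(S)}w)}.
\]
Since $k(S)\to\infty$, the value of $\Lambda(z,w)$ at the $n$th coordinate functional is $z_n$. Thus $\pi(\Lambda(z,w))=z$. If $t\in S$, the coordinate $t|k(S)$ of $L_{S,k(S)}w$ is $w_t$, so \eqref{approx} completes the proof of (a).

If $\|f\|\le1$, then $f\circ\sigma_k$ depends on finitely many variables. It is holomorphic in a neighborhood of the closed polydisk and bounded by $1$ there. Hence it is a uniform limit of polynomials bounded by $1$ on that polydisk. Since $\mathscr P(\N\sqcup\Delta)$ is closed, (b) follows.
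\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Split $\Delta$ into two sets $\Delta_0,\Delta_1$ of cardinality $\cc$. Let $(b_t)_{t\in\Delta_0}$ run over the closed unit ball of $\B\subset\ell_\infty(\Omega)$. For each of the $2^\cc$ elements $\eta\in\{-1,1\}^{\Delta_1}$, put
\begin{equation}\label{defT}
(T_z^\eta f)(\omega)=\Lambda\big(z,((b_t(\omega))_{t\in\Delta_0},\eta)\big)(f),\qquad\omega\in\Omega.
\end{equation}
This is a unital homomorphism into $\ell_\infty(\Omega)$. If $\|f\|\le1$, then by (b) the function $T_z^\eta f$ is a pointwise limit of polynomials in the $b_t$ of norm at most $1$. So it lies in the closed unit ball of $\B$. By (a),
\begin{gather*}
T_z^\eta F_t=b_t\quad(t\in\Delta_0),\qquad T_z^\eta F_t=\eta_t1\quad(t\in\Delta_1),\\
T_z^\eta x^*=z(x^*)1\quad(x^*\in c_0^*).
\end{gather*}
The first identity shows that $T_z^\eta$ takes the closed unit ball onto the closed unit ball. Its transpose is therefore isometric, and being weak-star continuous it embeds the compact space $\M(\B)$ homeomorphically. The third identity places the image in $\pi^{-1}(z)$.

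If $\eta_1$ and $\eta_2$ differ at $t$, then $F_t$ equals $1$ on one image and $-1$ on the other. Any point of the first image is then at distance $2$ from any point of the second.
\end{proof}

To reach larger balls we need a standard fact.

\begin{lemma}\label{countable}
Let $\Gamma$ be a set, $h\in\H^\infty(B_{c_0(\Gamma)})$ and $r<1$. Then $\widetilde h$ is a uniform limit on $r\overline B_{\ell_\infty(\Gamma)}$ of polynomials in finitely many coordinates. In particular, $h$ depends on countably many coordinates, and $|\H^\infty(B_{c_0(\Gamma)})|=\cc$ if $|\Gamma|\le\cc$.
\end{lemma}

\begin{proof}
By Taylor expansion it suffices to approximate a continuous polynomial $P$ uniformly on $B_{c_0(\Gamma)}$. For countable $\Gamma$ this is the Littlewood--Bogdanowicz--Pe\l czy\'nski theorem (see \cite[Prop.~1.59]{Dineen}).

In general, let $P_S$ be the composition of $P$ with the projection onto a finite set $S$ of coordinates. If the net $(P_S)$ were not uniformly Cauchy on the ball, there would be finite sets $S_1\subset S_2\subset\cdots$ with $\inf_n\|P_{S_{n+1}}-P_{S_n}\|>0$. This contradicts the countable case for $\bigcup_nS_n$. So $P_S\to P$ uniformly on the ball.
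\end{proof}

\begin{corollary}\label{ball}
Let $|\Gamma|=\cc$ and $z\in\overline B_{\ell_\infty}$. There are $2^\cc$ analytic Gleason isometries $B_{\ell_\infty(\Gamma)}\to\pi^{-1}(z)$ with images in different Gleason parts. Each of them is a weak-star homeomorphism of $r\overline B_{\ell_\infty(\Gamma)}$ onto its image, for every $r<1$. Consequently, $\pi^{-1}(z)$ contains a homeomorphic copy of every Tychonoff space of weight at most $\cc$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $\B=\H^\infty(B_{c_0(\Gamma)})$ and consider $w\mapsto\Phi_z^\eta(\delta_w)$. By Lemma~\ref{countable}, this injection is continuous on the compact set $r\overline B_{\ell_\infty(\Gamma)}=(r\overline\D)^\Gamma$, which contains a Tychonoff cube of weight $\cc$.
\end{proof}

\begin{remark}\label{sharp}
None of the cardinals above can be increased. Since $|\H^\infty(B_{c_0})|=\cc$, the space $\M_\infty(B_{c_0})$ has weight at most $\cc$ and at most $2^\cc$ points. If $\M(\B)$ embeds in it topologically, then $C(\M(\B))$ has density at most $\cc$, and so $|\B|\le\cc$.

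Suppose now that $|\Gamma|>\cc$ and that $\Phi:B_{\ell_\infty(\Gamma)}\to\M_\infty(B_{c_0})$ is analytic. Each function $w\mapsto\Phi(w)(f)$, restricted to $B_{c_0(\Gamma)}$, depends on countably many coordinates, and there are only $\cc$ functions $f$. Hence $\Phi(e_\gamma/2)=\Phi(0)$ for some $\gamma$, and $\Phi$ is not even injective.
\end{remark}

\section{Universal fibers for the vector-valued spectrum $\M_\infty(B_{c_0},B_Y)$}\label{vector}

Let $Y$ be a Banach space, and let $\M(\B,\H^\infty(B_Y))$ be the set of nonzero homomorphisms $\Theta:\B\to\H^\infty(B_Y)$. We give it the topology of convergence of all the numbers $\Theta(b)(y)$. Its Gleason metric is
\begin{equation}\label{vmetric}
\|\Theta-\Theta'\|=\sup_{y\in B_Y}\|\delta_y\circ\Theta-\delta_y\circ\Theta'\|,
\end{equation}
and its Gleason parts are again defined by the relation $\|\Theta-\Theta'\|<2$. For $\B=\H^\infty(B_{c_0})$ this set is denoted by $\M_\infty(B_{c_0},B_Y)$. Its fiber $\F(g)$ over $g\in\overline B_{\H^\infty(B_Y,\ell_\infty)}$ consists of the $\Psi$ with $\pi(\delta_y\circ\Psi)=g(y)$ for all $y\in B_Y$.

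For $Y=c_0$, Dimant and Singer \cite[Th.~2.4]{DS} embedded $2^\cc$ copies of the ball of $\H^\infty(B_{c_0},\ell_\infty)$ in each $\F(g)$ by applying their scalar construction at each point $g(y)$. We follow the same plan. No case distinction on $g$ is needed here, since a single map $\Lambda$ serves all the fibers.

\begin{theorem}\label{vmain}
Let $\B$ be a pointwise closed uniform algebra with $|\B|\le\cc$, and let $g\in\overline B_{\H^\infty(B_Y,\ell_\infty)}$. There are $2^\cc$ maps
\[
\Psi_g^\eta:\M(\B,\H^\infty(B_Y))\to\F(g),
\]
each a Gleason isometry and a homeomorphism onto its image, such that no Gleason part meets two of the images.
\end{theorem}

\begin{proof}
With $T_z^\eta$ as in \eqref{defT}, define
\[
\Psi_g^\eta(\Theta)(f)(y)=\Theta\big(T^\eta_{g(y)}f\big)(y).
\]
By Proposition~\ref{cube}(b), for each $\omega$ the function $y\mapsto(T^\eta_{g(y)}f)(\omega)$ is a bounded pointwise limit of polynomials in the coordinates of $g$. Therefore $y\mapsto T^\eta_{g(y)}f$ is a bounded holomorphic map into $\B$. The map $(b,y)\mapsto\Theta(b)(y)$ is also holomorphic, so $\Psi_g^\eta(\Theta)(f)\in\H^\infty(B_Y)$.

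By construction,
\[
\delta_y\circ\Psi_g^\eta(\Theta)=\Phi^\eta_{g(y)}(\delta_y\circ\Theta).
\]
Together with Theorem~\ref{main} and \eqref{vmetric}, this shows that $\Psi_g^\eta$ is an isometry into $\F(g)$ and that points of different images are at distance $2$. Continuity is clear from the definition. The inverse is continuous because $\Theta(b_t)=\Psi_g^\eta(\Theta)(F_t)$ for $t\in\Delta_0$.
\end{proof}

\begin{remark}
Thus $\F(g)$ contains $2^\cc$ copies of the whole of $\M_\infty(B_{c_0},B_Y)$. We may also take $\B=\H^\infty(B_{c_0(\Gamma)})$ with $|\Gamma|\le\cc$, and the composition homomorphisms $C_h(b)=\widetilde b\circ h$. The number $\Psi_g^\eta(C_h)(f)(y)$ is a holomorphic function of $h(y)$. We obtain $2^\cc$ analytic Gleason isometric copies of $B_{\H^\infty(B_Y,\ell_\infty(\Gamma))}$ in $\F(g)$. The case $Y=c_0$, $\Gamma=\N$ is \cite[Th.~2.4]{DS}.
\end{remark}

\section{Gleason parts and arbitrary uniform algebras}\label{parts}

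By Remark~\ref{sharp}, the condition $|\B|\le\cc$ in Theorem~\ref{main} is necessary. One might hope that it is also sufficient. It is sufficient for either of the two properties in Theorem~\ref{main}(1), but not for both together.

\begin{theorem}\label{arbitrary}
Let $\B$ be any uniform algebra with $|\B|\le\cc$, and let $z\in\overline B_{\ell_\infty}$ and $0<r<1$.
\begin{enumerate}
\item[(i)] There are $2^\cc$ Gleason isometries $\M(\B)\to\pi^{-1}(z)$.
\item[(ii)] There are $2^\cc$ surjective homomorphisms $\H^\infty(B_{c_0})\to\B$ whose transposes $\Phi$ embed $\M(\B)$ homeomorphically in $\pi^{-1}(z)$, with
\[
r\|\varphi-\psi\|\le\|\Phi(\varphi)-\Phi(\psi)\|\le\|\varphi-\psi\|.
\]
\item[(iii)] If $\B$ is separable and infinite dimensional, no Gleason isometry $\M(\B)\to\M_\infty(B_{c_0})$ is weak-star continuous.
\end{enumerate}
In each of \emph{(i)} and \emph{(ii)}, no Gleason part meets two of the images.
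\end{theorem}

The obstruction in (iii) comes from convergent sequences. The following statement is in the spirit of a theorem of Axler and Gorkin \cite{AG} on sequences in the spectrum of $\H^\infty$ (see also \cite{GGL}). We prove the form that we need.

\begin{proposition}\label{sequences}
Let $X$ be a Banach space. If a sequence $(\varphi_n)$ converges weak-star to $\varphi$ in $\M_\infty(B_X)$, then $\limsup_n\rho(\varphi_n,\varphi)<1$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $\rho(\varphi_n,\varphi)\to1$. Let $\theta_k$ be a conformal map of $\D$ onto the ellipse $\{|\zeta|+|1-\zeta|<1+2^{-k}\}$, with $\theta_k(0)=0$ and $\theta_k(a_k)=1$ for some $a_k\in(0,1)$.

We choose indices $n_1<n_2<\cdots$ and functions $q_k$ with $\varphi(q_k)=0$ by induction. Put $Q_k=\prod_{j<k}(1-q_j)$. Since $\varphi(Q_k)=1$, there is $n_k>n_{k-1}$ with $|\varphi_{n_k}(Q_k)|\ge1/2$ and $\rho(\varphi_{n_k},\varphi)>a_k$. Take $f$ with $\|f\|<1$, $\varphi(f)=0$ and $\varphi_{n_k}(f)=a_k$, and let $q_k=\theta_k\circ f$. Then
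\[
\varphi(q_k)=0,\qquad\varphi_{n_k}(q_k)=1,\qquad|q_k|+|1-q_k|\le1+2^{-k}.
\]
By induction on $m$, we have $\sum_{k\le m}|q_kQ_k|+|Q_{m+1}|\le\prod_{k\le m}(1+2^{-k})<e$ on $B_X$. So the pointwise sum $A\lambda=\sum_k\lambda_kq_kQ_k$ defines a bounded operator $A:\ell_\infty\to\H^\infty(B_X)$.

The sequence $\mu_k=(\varphi_{n_k}-\varphi)\circ A$ is weak-star null in $\ell_\infty^*$. By Phillips' lemma \cite[Ch.~VII]{Diestel}, this implies $\sum_j|\mu_k(e_j)|\to0$. But $|\mu_k(e_k)|\ge1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
(i) Take $(b_t)_{t\in\Delta_0}$ and $\eta$ as in the proof of Theorem~\ref{main}, and set
\[
\Phi^\eta(\varphi)=\Lambda\big(z,((\varphi(b_t))_{t\in\Delta_0},\eta)\big).
\]
Testing on $F_t$, $t\in\Delta_0$, gives $\|\Phi^\eta(\varphi)-\Phi^\eta(\psi)\|\ge\|\varphi-\psi\|$. For $\|f\|\le1$, Proposition~\ref{cube}(b) shows that $\varphi\mapsto\Phi^\eta(\varphi)(f)$ is a pointwise limit of Gelfand transforms of elements of the closed unit ball of $\B$. This gives the reverse inequality. The functions $F_t$, $t\in\Delta_1$, separate the images as before.

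(ii) Let $\Gamma$ be the closed unit ball of $\B$. For $h\in\H^\infty(B_{c_0(\Gamma)})$ put
\[
(Qh)(\varphi)=\widetilde h\big((r\varphi(b))_{b\in\Gamma}\big),\qquad\varphi\in\M(\B).
\]
By Lemma~\ref{countable}, $Qh$ is a uniform limit of polynomials in elements of $\B$. Thus $Q$ is a contractive homomorphism into $\B$, and it sends the coordinate functional of index $b$ to $rb$. Let $T_z^\eta$ be given by Theorem~\ref{main} for the algebra $\H^\infty(B_{c_0(\Gamma)})$. The image of the closed unit ball under $QT_z^\eta$ lies between $r\Gamma$ and $\Gamma$, and the assertions follow.

(iii) The spectrum of $\B$ is metrizable, so by Bishop's theorem the peak points form a boundary \cite[Ch.~II]{Gamelin}. There are infinitely many of them, since $\B$ is infinite dimensional. Hence some sequence of peak points $\psi_n$ converges to a point $\psi$ different from all of them. A peak point is a singleton Gleason part, so $\|\psi_n-\psi\|=2$. The image of this sequence under a continuous isometry would contradict Proposition~\ref{sequences}.
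\end{proof}

In particular, a uniform algebra is a homomorphic image of $\H^\infty(B_{c_0})$ if and only if its cardinality is at most $\cc$.

\section{Fibers for the spectrum $\M_\infty(B_X)$}\label{general}

For an arbitrary infinite dimensional space $X$, every fiber contains a copy of $\beta\N$ \cite[Th.~11.1]{ACG}, and the fiber over $0$ contains analytic disks \cite{CGJ}. If $X$ is superreflexive, the fiber over $0$ contains a uniformly bicontinuous analytic copy of a nonseparable Hilbert ball \cite{CGJ}. For certain spaces, $B_{\ell_\infty}$ is analytically injected in the fibers over $B_X$ in \cite{CFGJM}.

More recently, it was shown in \cite{DLM,CDR} that the fibers over interior points meet $2^\cc$ Gleason parts when $X=\ell_p$, $1\le p<\infty$. Those two articles work with the smaller algebra of uniformly continuous functions, about which we say nothing.

Recall that $X$ fails to have finite cotype precisely when it contains uniformly isomorphic copies of all the spaces $\ell_\infty^n$. Only this last property will be used. It holds, for instance, for every space containing $c_0$ isomorphically, and for the reflexive space $(\bigoplus_n\ell_\infty^n)_{\ell_2}$.

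\begin{theorem}\label{cotype}
If $X$ does not have finite cotype, then Theorem~\ref{main}, Corollary~\ref{ball} and Theorem~\ref{arbitrary} hold with $X$ in place of $c_0$, for every $z\in\overline B_{X^{**}}$.
\end{theorem}

\begin{theorem}\label{every}
Let $X$ be any infinite dimensional Banach space, let $z\in\overline B_{X^{**}}$, and let $H$ be a Hilbert space of dimension $\cc$.
\begin{enumerate}
\item There are $2^\cc$ analytic maps $\Lambda^\eta:B_H\to\pi^{-1}(z)$, with images in different Gleason parts, such that
\[
\tfrac15\,\rho(\delta_v,\delta_w)\le\rho(\Lambda^\eta(v),\Lambda^\eta(w))\le\rho(\delta_v,\delta_w)\qquad(v,w\in B_H).
\]
\item Theorem~\ref{main} holds for $\B=\H^\infty(\D)$, with $X$ in place of $c_0$.
\end{enumerate}
\end{theorem}

Since $B_{\ell_\infty}$ injects linearly into $B_H$, every fiber of every such space contains $2^\cc$ analytic injective copies of $B_{\ell_\infty}$ in different Gleason parts. By (2), it also contains $2^\cc$ Gleason isometric analytic disks in different parts.

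We prove both theorems together, writing $p=\infty$ for the first and $p=2$ for the second. We inscribe a ball of $\ell_p^n$ in $\overline B_{X^{**}}$ so that it almost touches the sphere, and then rescale near the point of contact, as in the scaling method of several complex variables. Let $\mathcal N$ be the set of coordinate functionals of $\ell_p^n$ if $p=\infty$, and the set of all its norm one functionals if $p=2$.

\begin{lemma}\label{inscribe}
Let $x\in B_{X^{**}}$, $m,n\in\N$ and $\varepsilon>0$. There are linear maps $J_1,\dots,J_m:\ell_p^n\to X$ such that:
\begin{enumerate}
\item[(i)] $\|x+J_ie\|\le1$ whenever $\|e\|\le1$;
\item[(ii)] $\sum_i\|x^*\circ J_i\|^2\le\|x^*\|^2$ for all $x^*\in X^*$;
\item[(iii)] for each $i$ and each $e^*\in\mathcal N$ there is an affine function $u$ satisfying, for $y\in\overline B_{X^{**}}$ and $\|e\|\le1$,
\[
\Re u(y)\ge\tfrac12(1-\|y\|),\qquad|u(x+J_ie)-(1-e^*(e))|\le\varepsilon.
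\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in X$ let $\mu(v)=\inf\{s>0:\|x+v/s\|<1\}$. This function is sublinear and $\|v\|/2\le\mu(v)\le\|v\|/(1-\|x\|)$, so it is Lipschitz. Put $N=mn$ and take $\delta\in(0,1)$ with $\delta+\sqrt{2\delta}\le\varepsilon$. We claim that there is a linear map $J:\ell_p^N\to X$ such that $\mu(Je)\le\|e\|$ for all $e$, and $\mu(Je)>1-\delta$ for all basis vectors $e$ (if $p=\infty$) or all unit vectors $e$ (if $p=2$).

For $p=\infty$ we apply James' blocking argument \cite{James} to the equivalent norm $\max_{|\lambda|=1}\mu(\lambda v)$. For some $c>0$ there are arbitrarily many vectors of norm at least $c$ whose combinations with coefficients in $\overline\D$ have norm at most $1$. The same is then true with $\sqrt c$ in place of $c$. Indeed, split $l^2$ such vectors into $l$ groups of $l$. Either every group has such a combination of norm at least $\sqrt c$, and we take these combinations, or some group has none, and we divide its vectors by $\sqrt c$. Iterating, and then multiplying each vector by a suitable unimodular scalar, we get $J$.

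For $p=2$, Dvoretzky's theorem gives subspaces of $X$ of any finite dimension that are $2$-isomorphic to Hilbert spaces. On their Euclidean spheres, $\mu$ is Lipschitz and bounded below, with constants depending only on $x$. By Milman's theorem, an $L$-Lipschitz function on the sphere of $\ell_2^d$ has arbitrarily small oscillation on the sphere of some $N$-dimensional subspace, once $d$ is large enough. (See \cite{MS}; for complex subspaces one averages over the unitary group.) After normalizing we get $J$.

Let $J_1,\dots,J_m$ be the restrictions of $J$ to the $m$ blocks of $n$ coordinates. For $\|e\|\le1$ we have $\|x\pm Je\|\le1$. This gives (i) and also $\|J\|\le1$, from which (ii) follows.

For (iii), let $e_0$ be the basis vector, or the unit vector, that represents $e^*$. Then $\|x+J_ie_0/(1-\delta)\|>1$. Choose a norm one $x^*\in X^*$ whose value at this point has real part greater than $1$, and put
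\[
\ell=\frac{x^*}{1-\Re x(x^*)},\qquad u(y)=1-(y-x)(\ell).
\]
Then $\Re u(y)=\dfrac{1-\Re y(x^*)}{1-\Re x(x^*)}\ge\frac12(1-\|y\|)$. By (i), $\|\ell\circ J_i\|\le1$, while $\Re\ell(J_ie_0)>1-\delta$. In both $\ell_1^n$ and $\ell_2^n$ these two facts imply $\|\ell\circ J_i-e^*\|\le\delta+\sqrt{2\delta}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{cotype} and~\ref{every}]
Let $r_m=1-2^{-m}$ and $C(\zeta)=(1-\zeta)/(1+\zeta)$. The involution $C$ exchanges $\D$ with the right half-plane, on which it is $2$-Lipschitz.

\medskip
Step 1: rescaling. We define spaces $E_m$, index sets $A_m$ and maps $\kappa_\tau:B_{E_m}\to E_m$, $\tau>0$. For $a\in A_m$ we also define functions $U_a$ and functionals $e^*_{a,\tau}\in\mathcal N$.

If $p=\infty$, let $E_m=\ell_\infty(D_m)$ and $A_m=D_m$. Put
\[
\kappa_\tau(w)=(1-\tau C(w_s))_{s\in D_m},\qquad U_a(w)=C(w_a),
\]
and let $e^*_{a,\tau}$ be the coordinate functional of index $a$.

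If $p=2$, let $E_m=\C\oplus_2\ell_2(D_m)$ and let $A_m$ be the closed ball of radius $m$ of $\ell_2(D_m)$. For $w=(w_0,w')$ write $U=C(w_0)$ and $V=w'/(1+w_0)$, so that
\[
\Re U-\|V\|^2=(1-\|w\|^2)/|1+w_0|^2.
\]
Put
\[
\kappa_\tau(w)=(1-\tau U,\sqrt{2\tau}\,V),\qquad U_a(w)=U-2\langle V,a\rangle+\|a\|^2,
\]
and let $e^*_{a,\tau}$ be the inner product against the normalization of $(1,\sqrt{2\tau}\,a)$. Note that $\Re U_a=\Re U-\|V\|^2+\|V-a\|^2$ and that
\[
\|\kappa_\tau(w)\|^2=1-2\tau(\Re U-\|V\|^2)+\tau^2|U|^2.
\]

In both cases $\Re U_a>0$ on $B_{E_m}$. For fixed $m$ and small $\tau$, the map $\kappa_\tau$ sends $r_m\overline B_{E_m}$ into $B_{E_m}$. Moreover,
\begin{equation}\label{scaling}
\tau^{-1}\big(1-e^*_{a,\tau}(\kappa_\tau(w))\big)\longrightarrow U_a(w)\qquad(\tau\to0),
\end{equation}
uniformly for $\|w\|\le r_m$ and $a\in A_m$.

\medskip
Step 2: the sets $K_k$. Enumerate the triples $(m,i,j)$ with $1\le i,j\le m$ as $k=1,2,\dots$, with $m$ nondecreasing. Let $R_1=0$. Given $R_k$, choose $\tau_k>0$ so small that $\theta_k=\max_{\|w\|\le r_m}\|\kappa_{\tau_k}(w)\|<1$, that the error in \eqref{scaling} is at most $2^{-k}$, and that
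\[
\tau_k(|U_a(w)|+1)\le2^{-2k-1}(1-R_k)\qquad(\|w\|\le r_m,\ a\in A_m).
\]
Set $R_{k+1}=\max\{R_k,\ \theta_k+(1-\theta_k)r_m\}$. These numbers are less than $1$ and tend to $1$.

For each $m$, apply Lemma~\ref{inscribe} to the space $E_m$ and the point $r_mz$, with $\varepsilon$ the least of the $m^2$ numbers $2^{-k}\tau_k$ belonging to this $m$. For $k=(m,i,j)$ define
\[
\sigma_k(w)=r_mz+J_i\,\kappa_{\tau_k}(r_mw),\qquad w\in\overline B_{E_m},
\]
and let $K_k$ be the image of $\sigma_k$. By (i) and convexity, $K_k\subset R_{k+1}\overline B_{X^{**}}$. If $u_{k,a}$ is the function given by (iii) for $i$ and $e^*_{a,\tau_k}$, then
\begin{equation}\label{uka}
|\tau_k^{-1}u_{k,a}(\sigma_k(w))-U_a(r_mw)|\le2^{1-k}.
\end{equation}
In particular, $|u_{k,a}|\le2^{-2k-1}(1-R_k)$ on $K_k$. Therefore Lemma~\ref{glue} applies with $u_k=2^{k+1}(1-R_k)^{-1}u_{k,a}$, for any choice of $a\in A_m$. The functions $G_{k,a}=C(u_{k,a}/\tau_k)$ belong to $\overline B_{\H^\infty(B_X)}$, and \eqref{uka} gives
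\begin{equation}\label{Gka}
|\widetilde G_{k,a}(\sigma_k(w))-C(U_a(r_mw))|\le2^{2-k}.
\end{equation}

\medskip
Step 3: passing to the fiber. Fix $j\in\N$. Given norm one functionals $x_1^*,\dots,x_q^*$, by (ii) for every $m$ there is $i\le m$ with $\sum_l\|x_l^*\circ J_i\|^2\le q/m$. Also $r_mz\to z$. Hence, for each finite $S\subset\Delta$ and each weak-star neighborhood $W$ of $z$, we can choose $k=(m,i,j)$ such that $m\ge|S|$, $m$ separates $S$, and $K_k\subset W$.

Direct the pairs $(S,W)$ by increasing $S$ and decreasing $W$. Along an ultrafilter containing the tails of this directed set, define
\[
\Lambda^j(w)=\lim_{(S,W)}\delta_{\sigma_k(L_{S,m}w)}\in\pi^{-1}(z).
\]
Here $w\in\overline\D^\Delta$ if $p=\infty$. If $p=2$, then $w\in B_H$ with $H=\C\oplus_2\ell_2(\Delta)$, and $L_{S,m}$ leaves the first component unchanged.

\medskip
Step 4: the case $p=\infty$. Let $F_t$ be obtained by gluing $(G_{k,t|m})_k$. By \eqref{Gka}, $\Lambda^1(w)(F_t)=w_t$. Each $\widetilde f\circ\sigma_k$ is holomorphic near the closed polydisk, so $w\mapsto\Lambda^1(w)(f)$ belongs to $\mathscr P(\Delta)$ when $\|f\|\le1$. Thus Proposition~\ref{cube} holds for $X$ with $z$ fixed. Nothing else about $c_0$ was used in the proofs of Theorem~\ref{main}, Corollary~\ref{ball} and Theorem~\ref{arbitrary}. This proves Theorem~\ref{cotype}.

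\medskip
Step 5: the case $p=2$. Define $U$, $V$ and $U_a$ on $B_H$ by the formulas of Step~1. Let $a\in\ell_2(\Delta)$ have finite support $S_a$. Put $a_m=L_{S_a,m}a$ if $m\ge\|a\|$ and $m$ separates $S_a$, and $a_m=0$ otherwise. Let $F_a$ be obtained by gluing $(G_{k,a_m})_k$. For $N\subset\N$, let $M_N$ be obtained by gluing the constants equal to $1$ if $j\in N$ and to $-1$ if $j\notin N$.

For each of the $2^\cc$ ultrafilters $\eta\in\beta\N$ put $\Lambda^\eta(w)=\lim_{j\to\eta}\Lambda^j(w)\in\pi^{-1}(z)$. By \eqref{Gka},
\begin{equation}\label{values}
\Lambda^\eta(w)(F_a)=C(U_a(w)),\qquad
\Lambda^\eta(w)(M_N)=\begin{cases}1&\text{if }N\in\eta,\\-1&\text{if }N\notin\eta.\end{cases}
\end{equation}
The function $w\mapsto\Lambda^\eta(w)(f)$ is holomorphic and bounded by $\|f\|$. This gives analyticity and the upper estimate in (1), so each image lies in a single Gleason part. The functions $M_N$ show that these parts are different.

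For the lower estimate, \eqref{values} and the density of the finitely supported vectors give
\[
\rho(\Lambda^\eta(v),\Lambda^\eta(w))\ge d(v,w):=\sup_{a\in\ell_2(\Delta)}\frac{|U_a(w)-U_a(v)|}{|U_a(w)+\overline{U_a(v)}|}.
\]
In the coordinates $(U,V)$, the ball $B_H$ is the domain $\{\Re U>\|V\|^2\}$. Its automorphisms
\[
(U,V)\mapsto\big(s^{-2}(U_b+i\beta),\ s^{-1}(V-b)\big),\qquad s>0,\ \beta\in\mathbb R,\ b\in\ell_2(\Delta),
\]
act transitively. Composing $U_a$ with such a map gives $s^{-2}U_{b+sa}$ plus an imaginary constant, so these maps preserve $d$.

We may therefore assume that $v=0$, in which case $\rho(\delta_v,\delta_w)=\|w\|$. For $\|a\|=1$ we have $U_a(0)=2$, and a suitable such $a$ satisfies
\[
\gamma:=|U_a(w)-2|=|U-1|+2\|V\|=\frac{2(|w_0|+\|w'\|)}{|1+w_0|}\ge\|w\|.
\]
Hence $d(0,w)\ge\gamma/(\gamma+4)\ge\|w\|/5$, which proves (1).

Finally, define $T^\eta:\H^\infty(B_X)\to\H^\infty(\D)$ by $T^\eta f(\zeta)=\Lambda^\eta(\zeta,0)(f)$. By \eqref{values}, $T^\eta F_0(\zeta)=\zeta$. So $F_0$ is not constant, and it maps $B_X$ into $\D$. Given $h\in\H^\infty(\D)$ and $\zeta\in\D$, write $h(\lambda)=h(\zeta)+(\lambda-\zeta)h_1(\lambda)$ with $h_1\in\H^\infty(\D)$. It follows that $T^\eta(h\circ F_0)(\zeta)=h(\zeta)$. Thus $T^\eta$ takes the closed unit ball onto the closed unit ball. Since $T^\eta x^*=z(x^*)1$ and $T^\eta M_N=\pm1$, we obtain (2) as in the proof of Theorem~\ref{main}.
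\end{proof}

We have not been able to remove the hypothesis of Theorem~\ref{cotype}, nor to show that some hypothesis is needed.

\medskip
\textbf{Open question.} Does Theorem~\ref{main} hold for every infinite dimensional Banach space in place of $c_0$? In particular, does $\M_\infty(B_{\ell_2})$ contain an analytic Gleason isometric copy of $B_{\ell_\infty}$?

\begin{thebibliography}{99}

\bibitem{AB} R.~M. Aron and P.~D. Berner. A Hahn--Banach extension theorem for analytic mappings. \emph{Bull. Soc. Math. France}, 106:3--24, 1978.

\bibitem{ACG} R.~M. Aron, B.~J. Cole, and T.~W. Gamelin. Spectra of algebras of analytic functions on a Banach space. \emph{J. Reine Angew. Math.}, 415:51--93, 1991.

\bibitem{ADLM} R.~M. Aron, V.~Dimant, S.~Lassalle, and M.~Maestre. Gleason parts for algebras of holomorphic functions on the ball of $c_0$. arXiv:1902.01735.

\bibitem{AFGM} R.~M. Aron, J.~Falc\'o, D.~Garc\'{\i}a, and M.~Maestre. Analytic structure in fibers. \emph{Studia Math.}, 240:101--121, 2018.

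\bibitem{AG} S.~Axler and P.~Gorkin. Sequences in the maximal ideal space of $H^\infty$. \emph{Proc. Amer. Math. Soc.}, 108:731--740, 1990.

\bibitem{Bear} H.~S. Bear. \emph{Lectures on Gleason parts}. Lecture Notes in Math. 121. Springer, 1970.

\bibitem{CDR} D.~Carando, V.~Dimant, and J.~T. Rodr\'{\i}guez. New insights into Gleason parts for an algebra of holomorphic functions. arXiv:2512.11640.

\bibitem{CFGJM} Y.~S. Choi, J.~Falc\'o, D.~Garc\'{\i}a, M.~Jung, and M.~Maestre. Analytic structure in fibers of $\H^\infty(B_{c_0})$. \emph{J. Math. Anal. Appl.}, 488:124088, 2020.

\bibitem{CGJ} B.~J. Cole, T.~W. Gamelin, and W.~B. Johnson. Analytic disks in fibers over the unit ball of a Banach space. \emph{Michigan Math. J.}, 39:551--569, 1992.

\bibitem{DG} A.~M. Davie and T.~W. Gamelin. A theorem on polynomial-star approximation. \emph{Proc. Amer. Math. Soc.}, 106:351--356, 1989.

\bibitem{Diestel} J.~Diestel. \emph{Sequences and series in Banach spaces}. Springer, 1984.

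\bibitem{DLM} V.~Dimant, S.~Lassalle, and M.~Maestre. Fibers and Gleason parts for the maximal ideal space of $\mathcal A_u(B_{\ell_p})$. arXiv:2409.13889.

\bibitem{DS} V.~Dimant and J.~Singer. Homomorphisms between algebras of holomorphic functions on the infinite polydisk. arXiv:1909.05105.

\bibitem{Dineen} S.~Dineen. \emph{Complex analysis on infinite dimensional spaces}. Springer, 1999.

\bibitem{GGL} P.~Galindo, T.~W. Gamelin, and M.~Lindstr\"om. Composition operators on uniform algebras and the pseudohyperbolic metric. \emph{J. Korean Math. Soc.}, 41:1--20, 2004.

\bibitem{Gamelin} T.~W. Gamelin. \emph{Uniform algebras}. Prentice-Hall, 1969.

\bibitem{HS} J.~Hagler and C.~Stegall. Banach spaces whose duals contain complemented subspaces isomorphic to $C[0,1]^*$. \emph{J. Funct. Anal.}, 13:233--251, 1973.

\bibitem{Hoffman} K.~Hoffman. Bounded analytic functions and Gleason parts. \emph{Ann. of Math.}, 86:74--111, 1967.

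\bibitem{James} R.~C. James. Uniformly non-square Banach spaces. \emph{Ann. of Math.}, 80:542--550, 1964.

\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic theory of finite dimensional normed spaces}. Lecture Notes in Math. 1200. Springer, 1986.

\bibitem{Schark} I.~J. Schark. Maximal ideals in an algebra of bounded analytic functions. \emph{J. Math. Mech.}, 10:735--746, 1961.

\end{thebibliography}

\end{document}
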